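# GALOIS THEORY OF CONNECTIONS OVER SIMPLE RINGS, AND A CONVERSE TO THE SPECIALIZATION THEOREM

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction.

**I. Connections and rigidity.**
1. Operator rings.
2. The Tannakian theorem.

**II. Picard–Vessiot extensions and Galois correspondence.**
1. Picard–Vessiot rings.
2. Fractional extensions.
3. The Galois correspondence.
4. The role of flatness.

**III. Specialization.**
1. Almost all specializations.
2. Invariant lines.
3. The converse theorem.

## Introduction

In [An01], André brought linear differential equations, difference equations and their mixtures under one Galois theory. The base is a commutative ring $A$ with a derivation $d:A\to\Omega^1=dA\cdot A$ into a bimodule. The equations are connections, not necessarily integrable. His main theorem has three stages, which we number as in the arXiv version.

Rigid connections form a Tannakian category (II.5.3.2) and admit Picard–Vessiot extensions (III.4.3.1). For this, $(A,d)$ is assumed simple, and $A$ noetherian with semisimple total ring of fractions $Q(A)$. Moreover $\Omega^1$ is assumed faithful and finitely generated projective on the right, with $\Omega^1\otimes Q(A)\cong Q(A)\otimes\Omega^1$. The third stage, the Galois correspondence (III.5.2.2), requires $A$ to be a finite product of fields, the constants to be algebraically closed of characteristic zero, and a fractional Picard–Vessiot extension to exist. André also shows that Galois groups can only decrease under specialization (III.3.2.1).

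Two elementary equations show what is left out. For $y'=y$ over $\mathbf C[z]$, the correspondence is available only after the base ring has been replaced by its field of fractions. For $y(qz)=ay(z)$, the Galois group drops on infinitely many curves in the $(a,q)$-plane, and over $\overline{\mathbf Q}$ countably many curves could a priori cover the plane. Three questions arise.

*i)* Does simplicity alone imply the Tannakian theorem?

*ii)* Is there a Galois correspondence for all subgroup schemes over an arbitrary simple ring?

*iii)* Is the generic Galois group attained at algebraic values of the parameters?

**Theorem A** (I.2.1). *If $(A,d)$ is simple, the rigid connections form a Tannakian category closed under subquotients. No other hypothesis on $A$ or $\Omega^1$ is needed.*

**Theorem B** (II.1.1, II.2.3, II.3.1). *Suppose that $(A,d)$ is simple and that $\Omega^1$ is flat on the right. After a finite extension of constants, every rigid connection has a Picard–Vessiot ring. Every such ring has a canonical localization $L$, which is simple, faithfully flat over $A$, and has no new constants. The closed subgroup schemes of the Galois group correspond bijectively to the differential $A$-subalgebras of $L$ that are closed under inverses in $L$.*

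There is no restriction on the characteristic or the constants. The ring $A$ may be non-noetherian and non-reduced, and $\Omega^1$ need not be finitely generated. Flatness is automatic over a finite product of fields. In general it cannot be dropped: we give a simple discrete valuation ring over which both existence and the correspondence fail (II.4.1).

**Theorem C** (III.2.2, III.3.1). *Let $k$ be algebraically closed of characteristic zero. Consider a linear system with parameters in an irreducible $k$-variety, over the function field of a product of factors of the following kinds:*

- *a curve with a nonconstant self-map of infinite order;*
- *a variety with vector fields that generically span its tangent space;*
- *a torus with a translation generating a Zariski dense subgroup;*
- *a normal projective variety with a polarized endomorphism.*

*The factors and their operators may depend on the parameters, and further derivations and endomorphisms may be added. Then, for a Zariski dense set of $k$-values of the parameters, the Picard–Vessiot ring and the Galois group are the specializations of the generic ones.*

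Correspondences for all subgroup schemes are known over fields and Artinian rings, for various classes of operators: see Takeuchi [Ta89], Amano–Masuoka [AM05], Maurischat [Ma10] and Wibmer [Wi10]. Noohi and Tomašić [NT24] give a geometric form over a differential field. Over general simple bases, Maurischat [Ma14, Ma17] obtains a correspondence for *normal* subgroups; in [Ma17] the rigidity of finitely generated objects is an axiom.

Question *iii)* was answered for $d/dz$ by Hrushovski [Hr02] and Feng–Wibmer [FW22], and for $z\mapsto z+1$ by Feng [Fe21]. For $q$-difference equations, Di Vizio and Hardouin [DVH20] prove the inclusion of the special group in the specialized generic one. To my knowledge, Theorem C is new for $q$-difference equations (with $q$ fixed or varying), for Mahler and elliptic equations, and for mixed systems in several variables.

The first chapter rewrites connections as descent data without a cocycle condition. Theorem A then follows from a Fitting ideal argument familiar for equivariant modules [Sk07].

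The second chapter constructs $L$ by inverting the elements that are generically nonzero on every fibre over $\operatorname{Spec}A$. As in [Ta89], a subring $J$ is studied through $L\otimes_JL$. The main difficulty is to prove that $L$ is faithfully flat over $J$. We use an avoidance lemma of the kind found in [GLL15].

The third chapter follows Hrushovski's division of the problem into a part of bounded degree and a toric part. We reduce both, over any function field with operators, to one bound on the degrees of invariant lines, and we prove this bound in the cases listed. I do not know whether the conclusion of Theorem C holds over every function field with operators.

# § I. Connections and rigidity

## 1. Operator rings

**1.1.** All rings are commutative. An *operator ring* is a ring $A$ with two homomorphisms $s,t:A\to P$, where $P\ne0$. Its *constants* are the elements $a$ with $s(a)=t(a)$. For an $A$-module $M$, we write $P\otimes M$ for the base change along $t$, and $s^*M$ for the base change along $s$.

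A *connection* on $M$ is an additive map $\theta:M\to P\otimes M$ with $\theta(am)=s(a)\theta(m)$. Equivalently, it is a $P$-linear map $\Theta:s^*M\to P\otimes M$. Tensor products are given by $\Theta_1\otimes\Theta_2$. Linear maps commuting with $\theta$ are *horizontal*. We call $M$ *rigid* if it is finitely generated projective and $\Theta$ is bijective.

A submodule $N$ is *stable* if $\theta(N)$ lies in the image of $P\otimes N$. Then $M/N$ inherits a connection. The ring $A$, with the connection $\theta=s$, is *simple* if its only stable ideals are $0$ and $A$. If $t$ is flat, stable submodules inherit connections, and kernels of horizontal maps and finite intersections of stable submodules are stable.

**1.2. Comparison with generalized differential rings.** Given $d:A\to\Omega^1=dA\cdot A$, write $\Omega^1=I/I'$ with $I=\ker(A\otimes_{\mathbf Z}A\to A)$. Put
$$P=(A\otimes_{\mathbf Z}A)/I',\qquad s(a)=a\otimes1,\qquad t(a)=1\otimes a.$$
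Then $P=t(A)\oplus\Omega^1$ and $d=t-s$. The formula $\theta(m)=1\otimes m-\nabla m$ identifies the connections $\nabla$ of [An01] with those $\theta$ that reduce to the identity modulo $\Omega^1$. Differential ideals become stable ideals.

André's *volte* sends $m\otimes da$ to
$$\nabla(am)-\nabla(m)a=da\cdot\theta(m).$$
It is therefore the restriction of $\Theta$ to $M\otimes\Omega^1$. As $\Theta$ induces the identity on the quotient $M$, the volte is surjective, or bijective, exactly when $\Theta$ is. Expanding $\theta(m_1)\theta(m_2)$ gives André's tensor product. Finally, $t$ is flat, or finite, exactly when $\Omega^1$ is flat, or finitely generated, on the right.

**1.3. Examples.** Chapters I and II apply verbatim to a family of pairs $s_\alpha,t_\alpha:A\to P_\alpha$, each condition being imposed for every $\alpha$. The maps $t_\alpha$ are finite and flat in the following cases.

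- An endomorphism $\sigma$: $P=A$ and $s=\sigma$.
- A derivation $\delta$: $P=A[\epsilon]/(\epsilon^2)$ and $s(a)=a+\epsilon\,\delta a$.
- An iterative derivation: $P_n=A[T]/(T^n)$ for $n\ge1$.

## 2. The Tannakian theorem

**Theorem 2.1.** *For an operator ring $A$ with constants $k$, the following are equivalent.*

*i) $A$ is simple.*

*ii) $k$ is a field, and every finitely generated module with connection whose $\Theta$ is surjective is rigid.*

*If they hold, every stable submodule of a rigid module is rigid and is a direct summand as a module. The rigid modules form a Tannakian category over $k$.*

*Proof.* Assume *i)*. A nonzero constant generates a stable ideal, so $k$ is a field. Let $M$ be as in *ii)*. Fitting ideals of finitely generated modules commute with base change and increase under surjections. Hence
$$s(\operatorname{Fit}_jM)P=\operatorname{Fit}_j(s^*M)\subset\operatorname{Fit}_j(P\otimes M)=t(\operatorname{Fit}_jM)P.$$
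So each $\operatorname{Fit}_jM$ is $0$ or $A$. For some $r$ we have $\operatorname{Fit}_{r-1}M=0$ and $\operatorname{Fit}_rM=A$, which means that $M$ is locally free of rank $r$. A surjection between locally free modules of rank $r$ is bijective, so $M$ is rigid.

Assume *ii)*, and let $I$ be a stable ideal. Then $A/I$ is rigid. So $I=eA$ for an idempotent $e$ with $s(e)P=t(e)P$. Thus $e$ is a constant, and $e=0$ or $1$.

Now assume both conditions. If $N$ is stable in a rigid module $M$, then $M/N$ is rigid by *ii)*. So $N$ is a direct summand, and it is rigid by the five lemma. Apply this to the image of a horizontal map of rigid modules. It shows that the kernel, image and cokernel are projective, commute with base change, and are rigid.

The category is therefore abelian. Duals are given by the inverse transpose of $\Theta$, the unit has endomorphism ring $k$, and forgetting the connection is a fibre functor over $A$. ∎

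**Corollary 2.2.** *Let $A$ be simple, and let $V$ be a $k$-vector space. If $V$ is finite-dimensional or $t$ is flat, the stable submodules of the trivial module $A\otimes_kV$ are the $A\otimes_kW$ with $W\subset V$.*

*Proof.* The unit object is simple with endomorphism field $k$, which settles the finite-dimensional case. If $t$ is flat, intersect with the finite-dimensional pieces. ∎

# § II. Picard–Vessiot extensions and Galois correspondence

*In sections 1 to 3, $A$ is simple with field of constants $k$, and $t$ is flat. We fix a rigid module $M$ and write $\langle M\rangle$ for the Tannakian category it generates.*

## 1. Picard–Vessiot rings

An *extension* of $A$ is an $A$-algebra $R$ with a connection that is a ring homomorphism. It is an operator ring with $P_R=P\otimes R$, $s=\theta$ and $t(r)=1\otimes r$.

As in [An01, III.4.1.1], it is a *Picard–Vessiot ring* for $M$ if:

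- it is simple, faithfully flat over $A$, and has constants $k$;
- $R\otimes_AM$ is trivial;
- it is generated by the images of the horizontal maps from $M$ and $M^\vee$.

**Theorem 1.1.** *Picard–Vessiot rings $R$ for $M$ correspond to fibre functors $\omega$ on $\langle M\rangle$ over $k$. Such a ring is a filtered union of objects of $\langle M\rangle$. The group scheme $G=\operatorname{Aut}^\otimes\omega$ acts horizontally on it, and $\Sigma=\operatorname{Spec}R$ is a $G$-torsor over $A$.*

*A Picard–Vessiot ring exists after a finite extension of $k$. It is unique up to isomorphism if $k$ is algebraically closed.*

*Proof.* Given I.2.1, we can follow [De90, §9] and [An01, III.4.2]. The functor $\omega$ identifies $\langle M\rangle$ with $\operatorname{Rep}G$. The algebra $R$ corresponding to the regular representation $\mathcal O(G)$ is the ring of the torsor of tensor isomorphisms from $\omega\otimes A$ to the forgetful functor.

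By flatness, a stable ideal of $R$ meets each rigid piece in a stable submodule. It thus corresponds to a translation-invariant ideal of $\mathcal O(G)$, so $R$ is simple. The other properties translate three facts: $\mathcal O(G)^G=k$; the module $\mathcal O(G)\otimes V$ has a basis of invariants for each representation $V$; and $\mathcal O(G)$ is generated by the coefficients of $\omega(M)$ and its dual.

Conversely, let $R'$ be a Picard–Vessiot ring. By I.2.2 applied to $R'$, it trivializes every object of $\langle M\rangle$, so taking horizontal elements is a fibre functor $\omega$. The tautological $R'$-point of the associated torsor is a horizontal map $R\to R'$. It is surjective by the generation property and injective by simplicity.

The category $\langle M\rangle$ has a fibre functor over a finite extension $k'$ [De90, 6.20]. By I.2.2, $A\otimes_kk'$ is simple with constants $k'$. The category $\langle M\otimes k'\rangle$ consists of the objects of $\langle M\rangle$ with an action of $k'$, and is therefore neutral [DM82, 3.11]. Over an algebraically closed field, $G$-torsors are trivial, which gives uniqueness. ∎

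## 2. Fractional extensions

Fix $R$, $\Sigma$ and $G$. A *sheet* is an irreducible component, with its reduced structure, of a geometric fibre of $\Sigma\to\operatorname{Spec}A$. It is a translate of the reduced identity component of $G$ over an algebraically closed field.

Let $S$ be the set of elements of $R$ that vanish identically on no sheet, and put
$$L=S^{-1}R.$$
We call $L$ the *fractional extension*. It is faithfully flat over $A$. Its elements restrict to rational functions on each sheet, and its units are the elements all of whose restrictions are nonzero. If $A$ is Artinian, then $L=Q(R)$.

Group schemes of finite type over a field have no embedded components. So elements of $S$ are non-zero-divisors on all fibres. Since $R$ is flat and finitely presented, [EGA, 11.3.7] gives:

$(*)$ *Elements of $S$ are non-zero-divisors in $Q\otimes_AR$ for every $A$-algebra $Q$.*

We have $P_R=P\otimes R\cong s^*R$. So $s(S)$ and $t(S)$ consist of non-zero-divisors of $P_R$. Let $P_L$ be the ring obtained by inverting them. Then $P\otimes L\subset P_L$, and $L$ is an operator ring with $t:L\to P_L$ flat.

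**Lemma 2.1.** *Let $f_0,\dots,f_n\in L$ define a nonconstant rational map to $\mathbf P^n$ on every sheet. Then $\Phi(f_0,\dots,f_n)$ is a unit of $L$ for some form $\Phi$ of positive degree over $k$.*

*Proof.* After clearing denominators, the $f_i$ lie in $R$. The coaction sends them into $R\otimes V$ for a finite-dimensional $V\subset\mathcal O(G)$.

Over $\bar k$, let $G_1$ be the reduced identity component of $G$. Let $U$ be the open subset of the affine space $V^{n+1}$ formed by the tuples whose restrictions to $G_1$ span a space of dimension at least $2$. For each geometric point $\xi$ of $\Sigma$, the functions $g\mapsto f_i(\xi g)$ form a geometric point of $U$.

For $v\in U$, the linear map $\Phi\mapsto\Phi(v)|_{G_1}$ on forms of degree $m$ has rank at least $m+1$. Take $m>\dim U$. The variety of pairs $(v,\Phi)$ with $\Phi(v)|_{G_1}=0$ then has smaller dimension than the space of forms. So some $\Phi$ over $\bar k$ occurs in no such pair.

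This property is preserved by conjugation over $k$ and, as $G_1$ is integral, by products. A power of the product of the conjugates of $\Phi$ has coefficients in $k$. ∎

**Corollary 2.2.** *An ideal of $L$ that vanishes identically on no sheet is the unit ideal. Hence the maximal ideals of $L$ are generic points of components of fibres of $\Sigma$.*

*Proof.* The map $\Sigma\to\Sigma/G^\circ$ is open, its reduced geometric fibres are the sheets, and its target is quasi-compact. So the ideal contains finitely many $u_i\in R$ that do not all vanish on any sheet. If $\dim G=0$, they generate $R$. Otherwise apply 2.1 to the products $u_iw_l$, where $w_0=1$ and the other $w_l$ generate the $A$-algebra $R$. ∎

**Proposition 2.3.** *The operator ring $L$ is simple, with constants $k$. If $t$ is finite, then $P_L=P\otimes L$.*

The last assertion says that $L$ is a differential extension in the strict sense of [An01, II.1.2.5]. This point is left open in [An01] after III.4.4.2.

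*Proof.* Let $Q$ be a finite $A$-algebra. Maximal ideals of $Q\otimes_AL$ lie over maximal ideals of $L$. By 2.2 they are generic points of components of fibres of $\Sigma_Q$. So every element vanishing on no sheet of $\Sigma_Q$ is invertible in $Q\otimes_AL$. Taking $Q=P$ proves the last assertion.

Let $u\in L$ be constant, and let $\mathfrak d=\{r\in R:ru\in R\}$. For $r\in\mathfrak d$ we have $s(r)t(u)=s(ru)\in P_R$. By flatness, $s(r)\in P\otimes\mathfrak d$. So $\mathfrak d=R$, and $u\in k$.

To prove simplicity we may extend $k$ finitely, by I.2.2 and the first paragraph. So assume that $G_1=G^\circ_{\rm red}$ is a smooth subgroup. Put $A_1=R^{G_1}$ and $P_1=P\otimes A_1$. Then $\Sigma\to\operatorname{Spec}A_1$ is a $G_1$-torsor whose geometric fibres are the sheets. Hence $A_1$ is simple by faithful flatness, and $(*)$ holds over $A_1$.

By I.2.1, $R$ is a filtered union of rigid $A_1$-modules, with split inclusions. For $r\in R$, let $c(r)\subset A_1$ be the ideal of values at $r$ of the linear forms on such a module containing $r$. For any $A_1$-algebra $Q$, the image of $r$ in $Q\otimes_{A_1}R$ vanishes if and only if $c(r)Q=0$.

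Let $\mathfrak i\ne0$ be a stable ideal of $L$. Put $\mathfrak c=\sum_{r\in\mathfrak i\cap R}c(r)$ and $Q=P_1/t(\mathfrak c)P_1$. We have $\mathfrak i\subset\mathfrak cL$. So, for $r\in\mathfrak i\cap R$, the class of $s(r)$ in $P_R/t(\mathfrak c)P_R$ is killed by an element of $s(S)t(S)$. This quotient ring is $Q\otimes_{A_1}R$, whether formed along $t$ or along $s$. By $(*)$ the class is zero, whence $s(c(r))Q=0$.

Thus $\mathfrak c$ is stable and nonzero, so $\mathfrak c=A_1$. Then $\mathfrak i$ vanishes on no sheet, and $\mathfrak i=L$ by 2.2. ∎

## 3. The Galois correspondence

For an $A$-subalgebra $J\subset L$, let $P_J\subset P_L$ be the localization of $P\otimes J$ at those of its elements that are invertible in $P_L$. We call $J$ an *intermediate ring* if
$$J\cap L^\times=J^\times\qquad\text{and}\qquad s(J)\subset P_J.$$
It is then an operator ring, with $t:J\to P_J$ flat.

For a $k$-algebra $k'$, an element $g\in G(k')$ *fixes* $a/b\in L$ if $g(a)b=a\,g(b)$ in $R\otimes k'$. This defines the ring $L^H$ fixed by a closed subgroup scheme $H$, and the closed subgroup scheme $G_J$ fixing a subring $J$.

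The ring $L^{(2)}=L\otimes_AL$ is a localization of $R\otimes_AR=R\otimes_k\mathcal O(G)$. By $(*)$, for every ideal $\mathfrak a\subset\mathcal O(G)$ the ring $R\otimes\mathcal O(G)/\mathfrak a$ embeds in $L^{(2)}/\mathfrak aL^{(2)}$. Therefore
$$V(\mathfrak a)\text{ fixes }u\iff u\otimes1-1\otimes u\in\mathfrak aL^{(2)}.\tag{1}$$

**Theorem 3.1.** *The maps $H\mapsto L^H$ and $J\mapsto G_J$ are inverse bijections between the closed subgroup schemes of $G$ and the intermediate rings.*

*Every intermediate ring $J$ is simple, and $L$ is faithfully flat over it. If $t$ is finite, then $P_J=P\otimes J$.*

*The subgroup $H$ is normal if and only if $L^H$ is the fractional extension of a Picard–Vessiot subring of $R$ for an object of $\langle M\rangle$. The group of that subring is $G/H$.*

*Proof.* In steps a) to c), $J$ is an intermediate ring, $H=G_J$, and $\mathfrak a$ is the ideal of $H$.

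a) *We have $L\otimes_JL=L^{(2)}/\mathfrak aL^{(2)}$.*

Let $\mathfrak n$ be the kernel of the multiplication map $J\otimes_AR\to L$. The ring $P_J\otimes_JL$ is a localization of $P\otimes L$ contained in $P_L$. By flatness, $P_J\otimes_J\mathfrak n$ is therefore the kernel of $P_J\otimes_AR\to P_L$. Since $s$ is a ring homomorphism, $\mathfrak n$ is stable.

The ideal it generates in the trivial $L$-module $L\otimes_AR=L\otimes_k\mathcal O(G)$ is also stable. By 2.3 and I.2.2, it equals $L\otimes\mathfrak a'$ for an ideal $\mathfrak a'$ of $\mathcal O(G)$. Inverting $1\otimes S$ gives $L\otimes_JL=L^{(2)}/\mathfrak a'L^{(2)}$. So $\mathfrak a'L^{(2)}$ is generated by the elements $u\otimes1-1\otimes u$ with $u\in J$, and (1) gives $\mathfrak a'=\mathfrak a$.

b) *No proper ideal of $J$ generates the unit ideal of $L$.*

Suppose first that $\dim H<\dim G$. Choose finitely many $w_l\in J$, including $w_0=1$, such that the $w_l\otimes1-1\otimes w_l$ generate $\mathfrak aL^{(2)}$. If all $w_l$ were constant on a sheet $Z$, then $\mathfrak a$ would vanish at the generic point of $Z\times Z$. That point maps to the generic point of $G^\circ$, which contradicts $\dim H<\dim G$.

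Now let $u_1,\dots,u_n\in J$ generate the unit ideal of $L$. Lemma 2.1 applies to the products $u_iw_l$. It gives an element of $\sum u_iJ$ that is invertible in $L$, hence in $J$.

Suppose next that $\dim H=\dim G$. Then $G/H$ is finite, $R^H$ is finite over $A$, and $\Sigma\to\operatorname{Spec}R^H$ is an $H$-torsor. Each of its geometric fibres contains a sheet, so $L$ is faithfully flat over $R^H$. Also $L\otimes_{R^H}L=L^{(2)}/\mathfrak aL^{(2)}$. By (1) and descent, $L^H=R^H$. Hence $J\subset R^H$ is an integral extension, and $\operatorname{Spec}L\to\operatorname{Spec}J$ is surjective.

c) *We have $J=L^H$.*

A nonzero stable ideal of $J$ generates $L$ by 2.3, so it equals $J$ by b). Thus $J$ is simple.

The subring $JR=(J\otimes_AR)/\mathfrak n$ is a filtered union of quotients of rigid $J$-modules by stable submodules. These quotients are projective by I.2.1. So $JR$, and its localization $L$, are flat over $J$. By b), $L$ is faithfully flat over $J$. Now a), (1) and descent give $J=L^H$.

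If $t$ is finite, $P_L=P\otimes L$ is faithfully flat over $P\otimes J$. An element of $P\otimes J$ invertible in $P_L$ is then invertible in $P\otimes J$, so $P_J=P\otimes J$.

d) *Every closed subgroup scheme $H$ is of the form $G_J$.*

For a character $\chi$ of $H$, let $R_\chi\subset R$ be the submodule on which $H$ acts through $\chi$. It is the kernel of a horizontal map, hence stable. Let $J$ be the set of fractions $a/b$ with $a\in R_\chi$ and $b\in R_\chi\cap S$ for some $\chi$. This is an $A$-subalgebra of $L^H$ with $J\cap L^\times=J^\times$. The formula
$$s(a/b)=\frac{s(a)/t(b)}{s(b)/t(b)}$$
shows that $s(J)\subset P_J$. It remains to prove $G_J\subset H$.

If $\dim H=\dim G$, this follows from $J\supset R^H$, since $\Sigma$ is an $H$-torsor over $R^H$.

Otherwise, write $H$ as the stabilizer of a line $kv$ in a representation $\omega(N)$, by Chevalley's theorem [DG70, II.2.3.5]. Regard $v$ as an element of $R\otimes_AN$. Let $f_0,\dots,f_n\in R$ be its values on a set of generators of $N^\vee$. They lie in one $R_\chi$ and generate the unit ideal. On a sheet, $(f_0:\dots:f_n)$ is the orbit map of the line $kv$ followed by a linear embedding, so it is nonconstant.

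By 2.1, there is a form $\Phi$ of some degree $m\geq1$ with $b=\Phi(f)\in S$. Then $f^\alpha/b\in J$ whenever $|\alpha|=m$. If $g\in G(k')$ fixes these fractions, then for $|\gamma|=m-1$,
$$b\,g(f^\gamma)\bigl(g(f_i)f_j-g(f_j)f_i\bigr)=g(b)f^\gamma(f_if_j-f_jf_i)=0.$$
Here $b$ is a non-zero-divisor, and the $g(f^\gamma)$ generate the unit ideal. So $gv\wedge v=0$, that is, $g\in H(k')$. With c), this proves the bijection.

e) *Normal subgroups.*

If $H$ is normal, $R^H$ is the Picard–Vessiot ring attached to a tensor generator of $\operatorname{Rep}(G/H)$. The sheets of $\Sigma/H$ are the images of those of $\Sigma$. So the fractional extension of $R^H$ is an intermediate ring whose fixing group is $H$, and it equals $L^H$.

Conversely, the group fixing a Picard–Vessiot subring for $N\in\langle M\rangle$ is the kernel of $G\to GL(\omega(N))$, which is normal. ∎

**3.2. Examples.**

- If $L$ is a finite product of fields, a stable subring is intermediate exactly when it is semisimple. Indeed, in a semisimple ring every non-unit is a zero-divisor, and the converse follows from faithful flatness. So 3.1 contains [An01, III.5.2.2].
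- For $y'=y$ over $\mathbf C[z]$, the ring $L$ is obtained from $\mathbf C[z][e^z]$ by inverting the polynomials in $e^z$ with coprime coefficients. The intermediate rings are obtained in the same way from $e^{nz}$, for $n\ge0$.

## 4. The role of flatness

Let $k$ be algebraically closed of characteristic zero. Put $A=k[x]_{(x)}$ and
$$P=(A\otimes_kA)/\bigl((x_1-x_2)x_2^2\bigr),\qquad s(x)=x_1,\quad t(x)=x_2.$$
This is a generalized differential ring, with $\Omega^1=(x_1-x_2)P$. On the right, $\Omega^1$ is killed by $x^2$.

The element $\nu=(x_1-x_2)x_2$ is nonzero and has square zero. Let $M=Ae$ be the rigid module with $\theta(e)=(1+\nu)\otimes e$.

**Proposition 4.1.** *The ring $A$ is simple with constants $k$, but $M$ has no Picard–Vessiot ring. The correspondence of 3.1 fails for the torsor attached to $\langle M\rangle$.*

*Proof.* Modulo $x_2$, the map $s$ is the identity of $A$ and $t$ is evaluation at $0$. So no ideal $(x^n)$ with $n\geq1$ is stable. Likewise, a solution of $s(a)=(1+n\nu)t(a)$ lies in $k$, and it vanishes if $n\neq0$. Hence the constants are $k$ and $G=\mathbf G_m$. The torsor has ring $R=A[y^{\pm1}]$, with $s(y)=(1+\nu)t(y)$.

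The element $t(1-xy)$ acts invertibly on $\Omega^1\otimes R$. So the ideal $(1-xy)$ is stable, and $R$ is not simple.

A Picard–Vessiot ring would be a quotient $R/\mathfrak i$, faithfully flat over $A$, with $\mathfrak i$ stable. It suffices to show that $\mathfrak i=0$. Flatness gives $\mathfrak i\cap xR=x\mathfrak i$. So, modulo $x^2$, the ideal $\mathfrak i$ is generated by one element $p+xq$, with $p,q\in k[y^{\pm1}]$. Modulo $(x_1^2,x_2^2)$, stability says that
$$p+x_2q\quad\text{divides}\quad p+x_1q+x_1x_2\,yp'.$$
Setting $x_2=0$ gives $p\mid q$, and then $p\mid yp'$. So $p$ is zero or a unit. A unit would contradict faithful flatness. Hence $\mathfrak i=x\mathfrak i$, and $\mathfrak i=0$.

Finally, $L=R_{(x)}$. Put $u=y+xy^2$ and $J=A[u]_{(x)}$. Since $J/x^2J=L/x^2L$, we have $du\in\Omega^1\otimes L=\Omega^1\otimes J$. So $J$ is an intermediate ring. Its fixing group is trivial, but $[\operatorname{Frac}L:\operatorname{Frac}J]=2$. ∎

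# § III. Specialization

*In this chapter, $k\subset F$ are algebraically closed fields of characteristic zero.*

## 1. Almost all specializations

**1.1.** Finitely many algebraic data over $F$ are defined over a finitely generated $k$-subalgebra $B$, which we enlarge as needed. A *specialization* is a $k$-homomorphism $c$ from $B$ to an algebraically closed field. A subscript $c$ denotes the specialized data.

A *test* consists of a finitely generated domain $B'\supset B$, a smooth separated commutative group scheme $E$ of finite type over $B'$, and a finitely generated subgroup $\Gamma\subset E(B')$. A specialization *passes* the test if it has an extension to $B'$ that is injective on $\Gamma$. A property holds for *almost all* $c$ if it holds for all $c$ passing some test. This is a form of Hrushovski's notion of gr-open set [Hr02].

Finitely many tests combine into one, by taking a compositum of the rings and the product of the groups. A constructible condition that is true over $F$ holds on a nonempty open subset of $\operatorname{Spec}B$, hence for almost all $c$. We call this *transfer*.

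**Lemma 1.2.** *The specializations $B\to k$ passing a given test are Zariski dense.*

Cases of this lemma are proved in [Hr02, Fe21, FW22]. The following $p$-adic argument is modelled on Maulik–Poonen [MP12].

*Proof.* As $B'$ may be localized, it suffices to find one $k$-point of $B'$ that is injective on $\Gamma$. We may assume that $\operatorname{Lie}E$ is free of rank $g$, and that $B'$ has étale coordinates $z_1,\dots,z_r$ vanishing at a $k$-point $b$. The case $r=0$ is trivial.

Descend these data to a finitely generated subring $\Lambda\subset k$, and embed $\Lambda$ in $\mathbf Z_p$ with $p$ odd [Ca76]. Expand at $b$ and substitute $pz_i$ for $z_i$. This embeds the descended ring in the ring of restricted power series $O=\mathbf Z_p\langle z_1,\dots,z_r\rangle$.

Modulo $p$, this embedding factors through $\mathbf F_p$. So $N\Gamma\subset\ker(E(O)\to E(O/p))$ for some $N\geq1$. The formal logarithm embeds $N\Gamma$ in $O^g$. Let $W$ be the finite-dimensional $\mathbf Q_p$-space spanned by the coordinates of these logarithms.

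The lexicographically least monomials of the nonzero elements of $W$ form a finite set. Hence, for large $m$, the substitution $z_i=z^{m^{r-i}}$ is injective on $W$. The resulting series of Gauss norm $1$ have only finitely many reductions modulo $p$, all of degree at most some $e$. By Weierstrass preparation, their zeros in the closed unit disc have degree at most $e$ over $\mathbf Q_p$.

The point $z=p^{1/(e+1)}$ is therefore injective on $N\Gamma$. It is injective on $\Gamma$, because $E[N]$ is étale and separated. It is algebraic over $\Lambda$, so it gives a $k$-point with the same property. ∎

## 2. Invariant lines

**2.1.** Let $K$ be a finitely generated field over $F$, with finitely many $F$-derivations $\delta$ and $F$-endomorphisms $\sigma$. No commutation is assumed. A rigid connection is given by a *system*
$$\delta Y=A_\delta Y,\qquad\sigma Y=A_\sigma Y,\qquad A_\delta\in M_n(K),\quad A_\sigma\in GL_n(K).$$
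A line $KY\subset K^n$ is *invariant* if $\delta Y-A_\delta Y\in KY$ and $\sigma Y\in KA_\sigma Y$ for all the operators.

Fix a normal projective model $X$ of $K$ and an ample class $\mathcal H$. A line is a rational map $\varphi:X\dashrightarrow\mathbf P^{n-1}$. Its *degree* is $\varphi^*\mathcal O(1)\cdot\mathcal H^{\dim X-1}$.

Lines over the fields $K_c$ have bounded degree exactly when they are spanned by vectors of polynomials of bounded degree in fixed generators of $K$. To see this, express the ratios of coordinates by traces down to a Noether normalization. So boundedness does not depend on the model, and transfer applies to lines of bounded degree.

We call $K$ *bounded* if, for every system, there is $D$ such that for almost all $c$ the invariant lines of the specialized system have degree at most $D$. We require this also after any algebraically closed extension of $F$.

**Proposition 2.2.** *The following fields are bounded.*

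*a) $F(X)$, with a finite endomorphism $\sigma$ of $X$ such that $\sigma^*\mathcal H\equiv q\mathcal H$ and $q>1$.*

*b) $F(z_1,\dots,z_b)$, with $\sigma z_i=q_iz_i$ and the $q_i$ multiplicatively independent.*

*c) $F(z)$, with $\sigma z=z+1$.*

*d) The function field of an elliptic curve, with translation by a point $h$ of infinite order.*

*e) The function field of a curve, with a nonzero derivation.*

*Boundedness is preserved by adding operators, and by products of varieties with each operator acting on its own factor. If all operators are derivations, it is preserved by finite extensions.*

Cases a) to d) cover every nonconstant self-map of infinite order of a curve. Products and finite extensions of case e) cover every function field with derivations spanning its tangent space. The local computations below are of the kind used to find hypergeometric and exponential solutions [Pe92, vH97]; what matters here is their uniformity in $c$.

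*Proof.* Write $A$ for the matrix of the single operator, and let $Y$ span an invariant line $\varphi$ over $K_c$. For a discrete valuation $v$, let $v(Y)$ and $v(A)$ be the least valuation of an entry. Then
$$v(A)\le v(AY)-v(Y)\le-v(A^{-1}).\tag{2}$$

a) The projection formula gives $\deg(\varphi\circ\sigma)=q\deg\varphi$. On the other hand, $\deg(A\varphi)\le\deg\varphi+C$, with $C$ independent of $c$. So $\deg\varphi\le C/(q-1)$.

b) Choose $Y$ with coprime polynomial entries. The entries of $\sigma Y$ are then coprime too. Write $\sigma Y=rAY$. By (2), applied to the prime divisors of affine space, $r=\rho r_0$, where $\rho$ is a constant and $r_0$ is the specialization of one of finitely many elements of $K^\times$. Treat each $r_0$ separately and absorb it into $A$.

Now $\sigma^jY=\rho^jA_jY$, with $A_j=\sigma^{j-1}(A)\cdots A$. A linear relation among the $i$-th rows of $A_0,\dots,A_n$ gives
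$$\sum_ja_j\rho^{-j}\sigma^jY_i=0.\tag{3}$$
The $a_j$ are specializations of fixed polynomials over $F$, not all zero.

Let $z^\chi$ be the leading monomial of a nonzero $Y_i$, for any group ordering of $\mathbf Z^b$. The leading term of (3) shows that $q^\chi/\rho$ is a root of one of finitely many nonzero polynomials formed from coefficients of the $a_j$. So $q^\chi/\rho\in c(T)$ for a fixed finite set $T\subset F^\times$.

Any two vertices $\chi,\chi'$ of Newton polytopes of entries of $Y$ thus satisfy $q^{\chi-\chi'}\in c(TT^{-1})$. For almost all $c$, specialization is injective on the group generated by $T$ and the $q_i$. The relation then holds in $F$. This leaves finitely many possibilities for $\chi-\chi'$, and so bounds the degree.

c) We obtain (3) in the same way. Its term of highest degree shows that $\rho$ is the specialization of one of finitely many elements of $F^\times$. For each of them, rewrite (3) as $\sum b_j(\sigma-1)^jY_i=0$. Then $\deg Y_i$ is a root of the specialization of the nonzero polynomial
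$$\sum\operatorname{lc}(b_j)\,u(u-1)\cdots(u-j+1),$$
where the sum runs over those $j$ for which $\deg b_j-j$ is maximal. We conclude by the following observation, which uses the additive test generated by $1$ and $T$:

$(**)$ *If $T\subset F$ is finite, then $c(T)\cap\mathbf Z=T\cap\mathbf Z$ for almost all $c$.*

d) The divisor $\operatorname{div}Y=\sum_xv_x(Y)[x]$ has degree $-\deg\varphi$. By (2), the divisor $\Delta=\operatorname{div}(AY)-\operatorname{div}Y$ is the specialization of one of finitely many divisors. Sum the identity
$$\operatorname{div}(\sigma Y)=\operatorname{div}r+\operatorname{div}Y+\Delta$$
in the group law. This gives $(\deg\varphi)h=\operatorname{sum}(\Delta)$. The test generated by $h$ and the finitely many points $\operatorname{sum}(\Delta)$ bounds $\deg\varphi$.

e) For a suitable exponential $y$, the vector $w=yY$ solves the system. Each nonzero $w_i$ satisfies the specialization of a fixed scalar equation $\mathcal L_i$. The forms $\eta_i=dw_i/w_i$ are rational, and $\eta_i-\eta_j=d\log(Y_i/Y_j)$.

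Let $Z$ be a finite set containing the singular points of the $\mathcal L_i$. Outside $Z_c$, the poles of $\eta_i$ are simple, with positive integer residues.

Take $x\in Z$ and a local parameter $z$. Write $\mathcal L_i$ as a monic operator in $\vartheta=z\,d/dz$, and write $\eta_i=(\pi+O(z))\,dz/z$, with $\pi$ a polynomial in $z^{-1}$. Then $0$ is a root of the indicial polynomial of $\mathcal L_i(\vartheta+\pi)$. This condition bounds $\deg\pi$ by the pole orders of the coefficients, and it is constructible in $(c,\pi)$. Over $F$ it has finitely many solutions, the generalized exponents of $\mathcal L_i$ [vH97]. By transfer, $\pi$ is the specialization of one of them.

Consider the integers $\operatorname{ord}_x(Y_i/Y_j)$ for $x\in Z_c$, and
$$\sum_{x\notin Z_c}\operatorname{res}_x\eta_j=-\sum_{x\in Z_c}\operatorname{res}_x\eta_j.$$
They all lie in $c(T)$ for a fixed finite $T\subset F$. By $(**)$ they are bounded. So is the number of poles of $Y_i/Y_j$.

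*Adding operators* only removes invariant lines.

*Products.* On $X_1\times X_2$, it suffices to bound the degree along the generic fibre of each projection. Let $B_2$ be the ring, over $B$, of an affine open subset of $X_2$. The operators of $X_1$ give a system on $X_1$ with parameters in $B_2$. Take a test $(B',E,\Gamma)$ bounding its invariant lines. After localizing, we may assume that $B'$ is flat over $B_2$.

Regard this as a test over $B$, and let $c$ pass it through an extension $c'$. By going-down, the point $c'$ of $\operatorname{Spec}B'_c$ has a generization lying over the generic point of $X_{2,c}$. This generization is injective on $\Gamma$, since $c'$ is. So the bound holds on the generic fibre. The other projection is treated in the same way.

*Finite extensions.* Let $[K_1:K]=e$. A system on $K_1^n$ is a system on $K^{ne}$. An invariant $K_1$-line is an invariant $K$-subspace of dimension $e$, and gives an invariant line in the $e$-th exterior power. Its Plücker coordinates have bounded degree, so it contains a nonzero vector of bounded degree. ∎

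## 3. The converse theorem

We use the following theorem of Hrushovski, in the form given in [AMP22, Theorem 3.1 and Lemma 4.2].

> For each $n$ there is $e(n)$ with the following property. Every closed subgroup $H\subset GL_n(k)$ lies in a closed subgroup $H'$, defined by equations of degree at most $e(n)$, whose unipotent elements all belong to $H$.

**Theorem 3.1.** *Suppose that $K$ is bounded, with constants $F$. Let $R$ be the Picard–Vessiot ring of a system over $K$, with group $G$. For almost all $c:B\to k$, the field $K_c$ has constants $k$, and $R_c$ is the Picard–Vessiot ring of the specialized system, with group $G_c$. In particular, this holds for a Zariski dense set of $c$.*

*Proof.* Throughout, $c$ is assumed to pass finitely many tests, chosen independently of $c$.

a) *Rational solutions specialize.*

A solution $Y$ of any system gives the invariant line through $(Y,1)$ in its sum with the trivial system of rank one. So the solutions over $K_c$ have bounded degree. By transfer, they are the $k$-linear combinations of the specializations of a basis of solutions over $K$. For the trivial system, this says that $K_c$ has constants $k$.

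Embed $\Sigma=\operatorname{Spec}R$ in $GL_n$ by a fundamental matrix. Then $\Sigma_c$ is a $G_c$-torsor with a stable ideal. Let $R'$ be the quotient of $R_c$ by a maximal stable ideal, and let $k'$ be its field of constants. By I.2.2, $K_c\otimes_kk'$ embeds in the finitely generated $K_c$-algebra $R'$. This forces $k'/k$ to be finite [Ma17, Theorem 2.1], so $k'=k$.

Thus $R'$ is a Picard–Vessiot ring, and $\Sigma'=\operatorname{Spec}R'\subset\Sigma_c$ is a torsor under a closed subgroup $H\subset G_c$. We must prove that $H=G_c$.

b) *The group $H$ contains the unipotent elements of $G_c$, and $HG_c^\circ=G_c$.*

Fix a representation $V$ of $GL_n$. Over $F$, every invariant line of the associated system comes from a $G$-stable line. So it is stable under $Y'Y^{-1}$ for all geometric points $Y,Y'$ of $\Sigma$. By boundedness and transfer, the same is true for $\Sigma_c$.

If $\ell\subset V_k$ is an $H$-stable line and $Y$ is a geometric point of $\Sigma'$, then $Y\ell$ is an invariant line over $K_c$. Taking $Y'=Yg$ with $g\in G_c(k)$ gives $g\ell=\ell$. So $H$ and $G_c$ stabilize the same lines of $V_k$.

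Choose $e\ge e(n)$ such that the finitely many groups between $G^\circ$ and $G$ are defined in degree at most $e$. Take for $V$ the exterior algebra of the space of polynomials of degree at most $e$ on $n\times n$ matrices. Every subgroup defined in degree at most $e$ is the stabilizer of a line of $V_k$. If it contains $H$, it therefore contains $G_c$. Apply this to $H'$ and to $HG_c^\circ$.

c) *Reduction to a multiplicative relation.*

Let $\chi_1,\dots,\chi_r$ be a basis of the characters of $G^\circ$. The map $G^\circ\to\mathbf G_m^r$ is surjective, and every element of its kernel is a product of a bounded number of unipotent elements. Both facts transfer to $G_c^\circ$.

The algebra $K'=R^{G^\circ}$ is a finite product of finite extensions of $K$. By Hilbert's Theorem 90, there are units $y_i\in R$ of weight $\chi_i$ under $G^\circ$. The elements
$$a_{\sigma,i}=\sigma y_i/y_i,\qquad a_{\delta,i}=\delta y_i/y_i$$
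lie in $K'$.

Suppose that $H\ne G_c$, and put $H_0=H\cap G_c^\circ$. By b), we have $R'^{H_0}=K'_c$, and $H_0$ is killed by $\prod\chi_i^{\nu_i}$ for some nonzero $\nu\in\mathbf Z^r$. The image of $y^\nu$ in $R'$ is then a unit $f$ of $K'_c$. It satisfies the specialized equations
$$\sigma f/f=\prod_ia_{\sigma,i}^{\nu_i},\qquad\delta f/f=\sum_i\nu_ia_{\delta,i}.\tag{4}$$
We shall lift this relation to $K'$.

d) *The divisor of $f$.*

Consider the following equations in the unknowns $(\mu,\omega)\in K^r\oplus\Omega^1_{K'/F}$, where $\operatorname{Lie}_\delta$ is the Lie derivative:
$$\sigma\mu=\mu,\qquad\sigma^*\omega=\omega+\sum_i\mu_i\,d\log a_{\sigma,i},$$
$$\delta\mu=0,\qquad\operatorname{Lie}_\delta\omega=\sum_i\mu_i\,da_{\delta,i}.$$
They form a system over $K$. Indeed, $\Omega^1_{K'/F}=K'\otimes_K\Omega^1_{K/F}$, the module $K'$ is rigid, and $K/\sigma K$ is finite separable. This system does not depend on $\nu$ or $c$.

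By (4), the pair $(\nu,d\log f)$ solves its specialization. By a), $d\log f$ is therefore a combination of the specializations of finitely many fixed forms. Let $X'$ be a smooth projective model of $K'$, possibly disconnected, and let $D_j$ be the prime divisors along which these forms have poles. Then
$$\operatorname{div}f=\sum_jm_jD_{j,c}.$$

Intersection numbers are preserved by specialization, so $\sum m_jD_j$ is numerically trivial. After replacing $f$ by a power and $\nu$ by the same multiple, it is algebraically trivial. The algebraically trivial combinations of the $D_j$ define a finitely generated subgroup of $\operatorname{Pic}^0(X')$, which we use as a test. It follows that $\sum m_jD_j$ is principal.

Fix a finitely generated group $U\subset K'^\times$ containing a function for each principal divisor supported on the $D_j$. We have shown that $f=\lambda u_c$, with $u\in U$ and $\lambda$ locally constant on $X'_c$.

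e) *Conclusion.*

Put $w=y^\nu/u\in R^\times$. The elements $\delta w/w$ lie in a fixed finitely generated additive subgroup of $K'$, and they specialize to $0$. That subgroup lies in a finite-dimensional $F$-space, so an additive test gives $\delta w=0$.

The elements $\sigma w/w$ lie in a fixed finitely generated subgroup $\Gamma_1\subset K'^\times$, and they specialize to $\sigma\lambda/\lambda$. Specialization is injective on the divisors of elements of $\Gamma_1$. So each $\sigma w/w$ is locally constant. The locally constant elements of $\Gamma_1$ take their values in a finitely generated group $\Gamma_0\subset F^\times$, which we use as the last test.

Each $\sigma$ induces a self-map $\hat\sigma$ of the finite set of components of $X'$, and the ratios $\lambda(\hat\sigma i)/\lambda(i)$ lie in $c(\Gamma_0)$. On each class of the equivalence relation generated by these maps, divide $\lambda$ by one of its values. This leaves the ratios unchanged, and puts the values of $\lambda$ in $c(\Gamma_0)$.

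Lift $\lambda$ to a locally constant function $\tilde\lambda$ with values in $\Gamma_0$. Injectivity on $\Gamma_0$ gives $\sigma w/w=\sigma\tilde\lambda/\tilde\lambda$. So $w/\tilde\lambda$ is a constant of $R$, and $y^\nu\in K'$. But $y^\nu$ has nontrivial weight under $G^\circ$. This contradiction proves $H=G_c$. Density follows from 1.2. ∎

**Corollary 3.2.** *For a $q$-difference system with coefficients in $\overline{\mathbf Q}(q^{1/N})(z)$, the generic Galois group specializes to the Galois group at infinitely many algebraic values of $q^{1/N}$.*

This applies to the $q$-hypergeometric equations with rational parameters, which [An01, III.3.3] treats for transcendental $q$.

**Corollary 3.3.** *Let $K_0/k$ be a field with operators obtained as in 2.2, and let $G_0$ be an algebraic group over $k$. If $G_{0,F}$ is the Galois group of a system over $K_0F$, then $G_0$ is the Galois group of a system over $K_0$.*

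*Proof.* Apply 3.1, and specialize the isomorphism of the Galois group with $G_{0,F}$. ∎

Thus, for $q$-difference, Mahler or elliptic operators defined over $\overline{\mathbf Q}$, a group defined over $\overline{\mathbf Q}$ that is realized with complex constants is also realized with algebraic constants.
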